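\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\newtheorem*{THD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb K}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}

\begin{document}

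\title[Hessians of smooth hypersurfaces]{On the multiplicities and the stability of Hessians of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J70; Secondary: 14M12, 14J17, 14L24, 14C34}
\keywords{Hessian varieties, Thom-Sebastiani, multiplicity, stability, Torelli problems}

\begin{abstract}
Let $V(f)\subset\bP^n$ be a smooth hypersurface of any degree $d\geq3$. We prove that its Hessian has multiplicity at most $(d-2)l$ along every subvariety of codimension $l$ and that, for $(d,l)\neq(3,1)$, equality forces $f$ to be of Thom-Sebastiani type. Consequently, the variables of $f$ separate additively if and only if those of its hessian separate multiplicatively. The case $d=3$ contains a conjecture of Bricalli, Favale and Pirola. If $f$ is not of Thom-Sebastiani type, we also show that its Hessian is GIT stable when $d\geq n+2$, and that it is the Hessian of only finitely many hypersurfaces when $n\leq3$ and $d\geq4$. The main tool is a quantitative form of the Gordan-Noether identity.
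\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\bK$ of characteristic zero and a smooth hypersurface $V(f)\subset\bP^n$ of degree $d\geq3$, with $n\geq2$. The determinant $h_f$ of the Hessian matrix $H_f$ defines a divisor $\cH_f$ of degree $(n+1)(d-2)$, and one would like to know how much of $f$ it remembers. Ciliberto and Ottaviani \cite{CO} asked for a description of the image and of the fibers of the \emph{Hessian map} $[f]\mapsto[h_f]$. They proved that this map is generically finite, and conjectured that it is birational onto its image except for plane cubics. For plane curves, see \cite{Beo} and \cite{COCD}. Those works concern a general form. Here we look for statements valid for \emph{every} smooth form.
\smallskip

The natural exceptions to such statements are the forms \emph{of Thom-Sebastiani type} (TS), namely those which become $f_1(x)+f_2(y)$ after a linear change of coordinates, where $x$ and $y$ are disjoint non-empty sets of variables. Their hessian is $h_{f_1}(x)h_{f_2}(y)$. It is reducible, it has infinitely many linear symmetries and, up to a scalar, it is shared by all the forms $af_1+bf_2$ with $ab\neq0$.

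Extending a theorem of B.~Segre on cubic surfaces \cite{Seg}, Bricalli, Favale and Pirola \cite{BFP2} proved that a smooth cubic with $n\leq5$ has a normal and irreducible Hessian exactly when it is not of TS type. They conjectured the same for every $n$; further evidence is given in \cite{Bri}, where it is also shown that $\cH_f$ is never a cone. They observed, on the other hand, that their criterion fails for plane quartics. Our main result says that a criterion does exist in all degrees and dimensions, once normality is read as a bound on multiplicities.

\begin{THA}[Theorem \ref{THM:A}]
Let $V(f)\subset\bP^n$ be smooth of degree $d\geq3$. For every irreducible subvariety $Z\subset\bP^n$ of codimension $l\geq1$,
$$\mult_Z\cH_f\leq(d-2)\,l.$$
Equality holds for some $Z$ with $(d,l)\neq(3,1)$ if and only if $f$ is of TS type.
\end{THA}

The cases $d=3$, $l\leq2$ give the conjecture of \cite{BFP2} (Corollary \ref{COR:cubics}). The bound is a special property of polar maps: it fails for the ramification divisor of an arbitrary endomorphism of $\bP^n$ (Remark \ref{REM:examples}).

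Factoring the hessian is a known way of looking for a separation of variables, see for instance \cite{Kay}. We show that for smooth forms this test is complete, and that it returns the decomposition itself.

\begin{THB}[Theorem \ref{THM:B}]
Let $f(x,y)$ be a smooth form of degree $d\geq3$ in two disjoint sets of variables. Then $h_f=a(x)b(y)$ for some polynomials $a,b$ if and only if $f=f_1(x)+f_2(y)$ for some forms $f_1,f_2$.
\end{THB}

A weighted version of Theorem A leads to stability in the sense of geometric invariant theory. The range $d\geq n+2$ below is that of the hypersurfaces of general type.

\begin{THC}[Theorem \ref{THM:C}]
Let $V(f)\subset\bP^n$ be smooth of degree $d$. If $d\geq n+1$, then $\cH_f$ is semistable. If $d\geq n+2$, then $\cH_f$ is stable if and only if $f$ is not of TS type.
\end{THC}

The closest precedents of Theorems B and C are due to Fedorchuk and to Fedorchuk and Isaev \cite{Fed1,Fed2,FI}. They concern the span of the partial derivatives and the associated form, that is, the Macaulay dual generator of the Jacobian ring. Both objects determine the Jacobian ideal, whereas the hessian need not.

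Finally, for curves and surfaces, we obtain a Torelli theorem up to finite ambiguity with no generality assumption.

\begin{THD}[Theorem \ref{THM:D}]
Let $V(f)$ be a smooth plane curve, or a smooth surface in $\bP^3$, of degree $d\geq4$. The fiber of the Hessian map through $[f]$ is finite if and only if $f$ is not of TS type.
\end{THD}

We expect Theorem C to hold for all $d\geq3$ and Theorem D for all $n$, but we do not prove this.
\smallskip

Here are the ideas behind the proofs. Gordan and Noether \cite{GN} showed that the gradient of a form with vanishing hessian is constant along the lines directed by a suitable vector field in the kernel of the Hessian matrix. We prove that an \emph{approximate} kernel field has the same property to the same order of approximation. Smoothness limits that order, and this gives the inequality of Theorem A.

When equality holds, we find a large family of pairs $(z,p)$ such that $\nabla f(z+up)=\nabla f(z)+u^{d-1}\nabla f(p)$. For cubics these pairs form the cone over the correspondence $\Gamma_f$ studied by Adler \cite{AR} and in \cite{BFP1,BFP2}. As in \cite{BFP2}, we encode the tangent spaces of the family by endomorphisms. Instead of listing their Jordan forms, we show that their $(d-1)$-th powers are central, as in a Clifford algebra. The finiteness of the polar map then makes their eigenvalues linear, and this forces $f$ to split.
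\smallskip

Section \ref{SEC:1} contains the quantitative Gordan-Noether identity. The families of pairs are studied in Section \ref{SEC:2}, and Theorems A and B are proved in Section \ref{SEC:3}. Sections \ref{SEC:4} and \ref{SEC:5} are devoted to Theorems C and D.

\section{Preliminaries and a first bound}\label{SEC:1}

We work on $V=\bK^N$, where $N=n+1$, and we put
$$e=d-1\geq2,\qquad \delta=d-2\geq1.$$
Throughout, $f$ is a \emph{smooth} form of degree $d$ on $V$, meaning that $\varphi=\nabla f\colon V\to V^*$ vanishes only at the origin. Thus $\varphi$ is a finite morphism. In Sections \ref{SEC:1} and \ref{SEC:2} any $N\geq1$ is allowed. We write $H=H_f$, $h=h_f$ and
$$K_z=\ker H(z)\qquad(z\in V).$$
Euler's formula gives $H(z)z=e\varphi(z)$, so $z\notin K_z$ when $z\neq0$.

\begin{lemma}\label{LEM:transv}
Let $\psi\colon Y\to Y'$ be a morphism of smooth varieties with finite fibers, and let $Z\subseteq Y$ be irreducible. At a general $z\in Z$ one has $T_zZ\cap\ker d_z\psi=0$, and hence $\dim\ker d_z\psi\leq\codim Z$. In particular, $T_zZ\cap K_z=0$ at a general point of any irreducible $Z\subseteq V$.
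\end{lemma}

\begin{proof}
In characteristic zero, $\psi|_Z$ is generically unramified.
\end{proof}

Let $\bF$ be the field of Puiseux series in $t$ over $\bK$, and let $X=(X_1,\dots,X_N)$ be indeterminates. We give $L=\bF(X)$ the Gauss valuation $v$, whose value on a polynomial is the least order in $t$ of its coefficients. Its valuation ring $\cO$ has residue field $\bK(X)$, and reduction is denoted by a bar. By the quotient rule, the derivations $\partial_i=\partial/\partial X_i$ preserve $\cO$. The valuation of a vector is the minimum of those of its entries. Since $\varphi$ has no non-trivial zero over $\bK(X)$,
\begin{equation}\label{EQ:smooth}
v(\varphi(q))=e\,v(q)\qquad\text{for all }q\in L^N.
\end{equation}

Let $F\in\bF[X]$ have degree at most $d$. The Smith normal form over $\cO$ gives bases $p_1,\dots,p_N$ and $r_1,\dots,r_N$ of $\cO^N$ with
\begin{equation}\label{EQ:smith}
H_F\,p_i=t^{s_i}r_i,\qquad \infty\geq s_1\geq\dots\geq s_N.
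\end{equation}
We call the $s_i$ the \emph{exponents} of $F$. For a vector $p$, consider the covectors
$$\eta_j=D^{j+1}F(X)(p,\dots,p,\,\cdot\,),\qquad\text{so that}\qquad \nabla F(X+p)=\nabla F(X)+\sum_{j=1}^{e}\frac{\eta_j}{j!}.$$
The following is our form of the Gordan-Noether identity.

\begin{lemma}\label{LEM:GN}
Let $u$ be a finite, possibly empty, set of further indeterminates. If $p\in\cO[u]^N$ and $H_Fp\in t^s\cO[u]^N$, then $\eta_j\in t^s\cO[u]^N$ for all $j\geq1$.
\end{lemma}

\begin{proof}
We have $\eta_1=H_Fp$. By the symmetry of $D^{j+1}F$, the $i$-th entry of $\eta_{j+1}$ equals
$$\partial_i\la\eta_j,p\ra-(j+1)\la\eta_j,\partial_ip\ra.$$
Since $\partial_i$ preserves $\cO[u]$, the claim follows by induction on $j$.
\end{proof}

Given $z\in V$ and $w\in\mathbb Q^N$, let $t^w$ be the diagonal matrix with entries $t^{w_i}$. The number $\ord_{z,w}h=v(h(z+t^wX))$ is the order of $h$ at $z$ for the weights $w$. For $F=f(z+t^wX)$ we have
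\begin{equation}\label{EQ:box}
H_F=t^wH(z+t^wX)\,t^w,\qquad \sum s_i=\ord_{z,w}h+2\sum w_i,\qquad \eta_e=e!\,t^w\varphi(t^wp).
\end{equation}

\begin{proposition}\label{PROP:point}
The hessian $h$ is not zero, and $\mult_zh\leq\delta\dim K_z$ for every $z\in V$. If equality holds, then every $p\in K_z$ satisfies
\begin{equation}\label{EQ:split}
\varphi(z+up)=\varphi(z)+u^e\varphi(p)\qquad\text{for all }u\in\bK.
\end{equation}
\end{proposition}

\begin{proof}
Take $F=f(z+tX)$ and set $l=\dim K_z$. The matrix $t^{-2}H_F$ reduces to $H(z)$. Hence $s_i=2$ for $i>l$, and $\bar p_1,\dots,\bar p_l$ form a basis of $K_z\otimes\bK(X)$. Lemma \ref{LEM:GN}, together with \eqref{EQ:smooth} and \eqref{EQ:box}, gives $s_i\leq v(t\varphi(tp_i))=d$. Therefore
$$\mult_zh=\sum_{i\leq l}(s_i-2)\leq\delta l.$$
If equality holds, then $s_1=\dots=s_l=d$. Apply Lemma \ref{LEM:GN} to $p=\sum_{i\leq l}u_ip_i$. It shows that $\eta_j=t^{j+1}D^j\varphi(z+tX)(p,\dots,p)$ is divisible by $t^d$. So $D^j\varphi(z)(\bar p,\dots,\bar p)=0$ for $1\leq j\leq\delta$, which is \eqref{EQ:split}.
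\end{proof}

\section{Families of split pairs}\label{SEC:2}

We call $(z,p)\in V\times V$ a \emph{split pair} if it satisfies \eqref{EQ:split}. The closed set $\cS$ of split pairs is invariant under exchanging $z$ and $p$ and under rescaling them separately. The coefficients of $u$ and $u^\delta$ in \eqref{EQ:split} give
\begin{equation}\label{EQ:kernels}
H(z)p=0=H(p)z\qquad\text{on }\cS.
\end{equation}
In particular, the sum map $\Sigma\colon\cS\to V$, $(z,p)\mapsto z+p$, vanishes only at the origin. Being homogeneous, it is finite, so $\dim\cS\leq N$.

\begin{definition}
A \emph{split family} is an $N$-dimensional irreducible component $\Gamma$ of $\cS$, other than $V\times0$ and $0\times V$. Its \emph{base} $Z$ is its image under the first projection, and its \emph{corank} is $l=\codim Z$. We write $W$ for its image under the second projection. This is the base of the transposed family.
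\end{definition}

The base is a non-zero closed cone, since $Z\times0=\Gamma\cap(V\times0)$. The general fiber of $\Gamma\to Z$ has dimension $l$ and lies in $K_z$, while $\dim K_z\leq l$ by Lemma \ref{LEM:transv}. Thus $l\geq1$, and there is a smooth dense open $Z^\circ\subseteq Z$ over which $\Gamma$ is the vector bundle $\Gamma^\circ$ with fibers $K_z$, and over which
$$V=T\oplus K,\qquad T=T_zZ,\quad K=K_z.$$
The form $H(z)$ is non-degenerate on $T$, and $z\in T$.

\begin{remark}\label{REM:equality}
Let $0\neq Z\subsetneq V$ be an irreducible closed cone of codimension $l$. For general $z\in Z$, Proposition \ref{PROP:point} and Lemma \ref{LEM:transv} give
$$\mult_Zh=\mult_zh\leq\delta\dim K_z\leq\delta l.$$
If $\mult_Zh=\delta l$, then $\dim K_z=l$ and all the pairs $(z,p)$ with $p\in K_z$ are split. So $Z$ is the base of a split family.
\end{remark}

Fix a split family and a point $z\in Z^\circ$. For $p\in K$ and $a\in T$, extend $p$ to a local section of $\Gamma^\circ$, and let $-M_pa$ be the component in $T$ of the derivative $\partial_ap$. This does not depend on the extension, and it defines a linear map $K\to\End(T)$, $p\mapsto M_p$. The tangent space of $\Gamma^\circ$ at $(z,p)$ is then identified with $T\oplus K$ by
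\begin{equation}\label{EQ:tangent}
(a,q)\longmapsto(a,\,q-M_pa).
\end{equation}
Since $K_z$ does not change when $z$ is rescaled, $M_pz=0$. Put $G(u)=1+u+\dots+u^\delta$.

\begin{proposition}\label{PROP:structure}
For $z\in Z^\circ$ and $p\in K$ the following hold.
\begin{enumerate}[(a)]
\item $\varphi(K)\subseteq T^\perp\simeq K^*$. Hence $\varphi|_K$ is the gradient of $f|_K$, and $f|_K$ is smooth.
\item $T$ and $K$ are orthogonal for $H(z+p)$. As maps with values in $V^*$,
$$H(z+p)|_K=H(p)|_K,\qquad H(z+p)|_T=H(z)G(M_p),\qquad H(p)|_T=H(z)M_p^\delta.$$
\item At $(z,p)$, under the identification \eqref{EQ:tangent},
$$d\Sigma=(1-M_p)\oplus1,\qquad d(\varphi\circ\Sigma)=H(z)(1-M_p^e)\oplus H(p)|_K.$$
\item Let $\varphi_1,\dots,\varphi_l$ be the partial derivatives of $f|_K$. There are $S_i\in\End(T)$, independent of $p$, such that $M_p^e=\sum_i\varphi_i(p)S_i$.
\item $\mult_Zh=\delta l$.
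\end{enumerate}
\end{proposition}

\begin{proof}
On $\Gamma$ we have $e\la\varphi(p),z\ra=\la H(p)z,p\ra=0$. Differentiating along \eqref{EQ:tangent} and using $H(p)z=0$ again, we get $\la\varphi(p),a\ra=0$. This is (a).

Differentiating \eqref{EQ:split} along $K$ gives $H(z+p)|_K=H(p)|_K$, and this map has values in $T^\perp$ by (a). Differentiating it along $(a,-M_pa)$ gives
$$H(z+up)(1-uM_p)a=H(z)a-u^eH(p)M_pa.$$
Write $H(z+up)|_T=\sum_{j=0}^\delta u^jH_j$, where $H_0=H(z)|_T$ and $H_\delta=H(p)|_T$. Then $H_j=H_{j-1}M_p$ for $1\leq j\leq\delta$. This proves (b), and (c) follows by the chain rule.

For (d), let $b$ be a local tangent vector field on $Z^\circ$. Differentiating $\la\varphi(p),b\ra=0$ along $(a,-M_pa)$, we obtain
$$\la\varphi(p),\partial_ab\ra=\la H(p)M_pa,b\ra=\la H(z)M_p^ea,b\ra.$$
The left side is a linear combination of the $\varphi_i(p)$, and $H(z)$ is non-degenerate on $T$.

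Finally, in local frames, (b) gives
\begin{equation}\label{EQ:det}
h(z+p)=c(z)\,h_{f|_K}(p)\,\det G(M_p),\qquad c(z)\neq0.
\end{equation}
Here $h_{f|_K}$ is a non-zero form of degree $\delta l$, and $\Sigma$ is \'etale along the zero section. This proves (e).
\end{proof}

For cubics, the next lemma is essentially \cite[Theorem B]{BFP2}.

\begin{lemma}\label{LEM:linear}
If the base $Z$ of a split family is a linear subspace, then so is $W$. Moreover, $V=Z\oplus W$ and $f(z+p)=f(z)+f(p)$ for $z\in Z$ and $p\in W$. In particular, $f$ is of TS type.
\end{lemma}

\begin{proof}
By Proposition \ref{PROP:structure}(a), $W\subseteq\varphi^{-1}(Z^\perp)$, so $\dim W\leq l$. Since $W$ is irreducible, it equals $K_z$ for every $z\in Z^\circ$. Thus $\Gamma=Z\times W$. Pair the identity $\varphi(z+p)=\varphi(z)+\varphi(p)$ with $z+p$. The mixed terms vanish by \eqref{EQ:kernels}, and Euler's formula gives the claim.
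\end{proof}

\begin{proposition}\label{PROP:eigen}
For general $z\in Z$ there is a decomposition $T=T_0\oplus\dots\oplus T_k$, preserved by all the $M_p$, such that $M_p$ has a single eigenvalue $\mu_j(p)$ on $T_j$. Each $\mu_j$ is a linear form on $K$, and $\mu_j^e$ is a linear combination of $\varphi_1,\dots,\varphi_l$. Moreover, $z\in T_0$ and $\mu_0=0$.
\end{proposition}

\begin{proof}
Since $M_p$ commutes with $M_p^e$, we have $\sum_i\varphi_i(p)[M_p,S_i]=0$. The $\varphi_i$ form a regular sequence of forms of degree $e\geq2$, so they have no linear syzygy. Hence each $S_i$ commutes with every $M_p$. It then commutes with every $M_p^e$, and so with all the other $S_{i'}$.

Let the $T_j$ be the joint generalized eigenspaces of the $S_i$. They are preserved by the $M_p$. On $T_j$ the operator $M_p^e$ has a single eigenvalue $g_j(p)$, which is a linear combination of the $\varphi_i(p)$. Since $M_pz=0$ for all $p$, the vector $z$ lies in a summand $T_0$ with $g_0=0$.

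It remains to see that $M_p$ has a single eigenvalue on $T_j$. That eigenvalue is then the trace divided by $\dim T_j$, which is linear in $p$. The claim is clear if $g_j=0$, so assume $g_j\neq0$.

The morphism $\varphi\circ\Sigma$ has finite fibers. By Lemma \ref{LEM:transv} and Proposition \ref{PROP:structure}(c),
\begin{equation}\label{EQ:corankone}
\dim\ker(1-M_p^e)\leq1\quad\text{outside a closed subset of codimension }\geq2\text{ in }\Gamma^\circ.
\end{equation}
As $z$ is general, this inequality holds on a dense subset of the hypersurface $\{g_j=1\}\subset K$. At such a point $p$, every eigenvector of $M_p|_{T_j}$ lies in $\ker(1-M_p^e)$, so there is only one eigenvalue. The multiples of these points are dense in $K$, and having a single eigenvalue is a closed condition.
\end{proof}

\section{Proof of the main theorem}\label{SEC:3}

We first exclude the split families of corank at least $2$, in any degree.

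\begin{proposition}\label{PROP:corank}
If $f$ is not of TS type, then every split family has corank $1$.
\end{proposition}

\begin{proof}
Choose a split family of maximal corank $l$, and suppose $l\geq2$. Let $z\in Z$ be general.

We use the following construction. Suppose that $K=K'\oplus K''$ with $K'\neq0$, and that $f(p'+p'')=f(p')+f(p'')$ for $p'\in K'$ and $p''\in K''$. Suppose also that this decomposition varies algebraically over an irreducible generically finite cover of $Z$. By Proposition \ref{PROP:structure}(a),
$$\varphi(z+p'+p'')=\varphi(z)+\varphi(p')+\varphi(p''),\qquad H(p')K''=0.$$
So the pairs $(p',z+p'')$ are split. Their sums are dense in $V$. Hence they are dense in a split family, whose base is the closure of the union of the spaces $K'$. The decompositions below involve only finitely many choices for each $z$, so they do vary in the required way.
\smallskip

{\bf Claim:} There is such a decomposition with $M_{p'}$ nilpotent for all $p'\in K'$.

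If all the $\mu_j$ vanish, take $K'=K$. Otherwise choose $\mu=\mu_j\neq0$, and write $\mu^e=\partial_q(f|_K)$ with $0\neq q\in K$. If $\mu(q)$ were zero, then $\partial_q^2(f|_K)=0$, and $q$ would be a singular point of $f|_K$. So $K=\la q\ra\oplus\ker\mu$. The form $f|_K-\mu^d/(d\mu(q))$ is killed by $\partial_q$, so $f|_K$ splits along this decomposition.

Apply the construction with $\la q\ra$ as first summand. The resulting family has corank $\dim K_q$, and $K_q\supseteq\ker\mu\oplus\ker M_q$ by Proposition \ref{PROP:structure}(b). The maximality of $l$ gives $\ker M_q=\la z\ra$. Therefore $\mu_i(q)\neq0$ for every $i\neq0$. Now $\mu_i^e$ is a partial derivative of $f|_K$, so it has no term involving both $\mu$ and the coordinates of $\ker\mu$. As $e\geq2$, this forces $\mu_i$ to vanish on $\ker\mu$. Since $l\geq2$, we can take $K'=\ker\mu$ and $K''=\la q\ra$. This proves the claim.
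\smallskip

Let $Z'$ be the base of the split family attached to this decomposition, and let $p'\in K'$ be general. The space $T_{p'}Z'$ contains $K'$. By moving $z$ in a direction $a\in T$, we see that it also contains a vector $-M_{p'}a+p''$ with $p''\in K''$.

If $M_{p'}\neq0$, choose $a$ with $M_{p'}a\neq0$ and $M_{p'}^2a=0$. The above vector is then non-zero, and it is killed by $H(p')$ by Proposition \ref{PROP:structure}(b). This contradicts Lemma \ref{LEM:transv}.

So $M_{p'}=0$, and $K_{p'}\supseteq T\oplus K''$. Lemma \ref{LEM:transv} now gives $\dim Z'\leq\dim K'$, whence $Z'=K'$. By Lemma \ref{LEM:linear}, $f$ is of TS type, a contradiction.
\end{proof}

Every smooth cubic has split families of corank $1$, one over each component of its Hessian. In higher degree the situation is different.

\begin{proposition}\label{PROP:none}
If $d\geq4$ and $f$ is not of TS type, then there is no split family.
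\end{proposition}

\begin{proof}
Let $\Gamma$ be a split family. By Proposition \ref{PROP:corank}, both $Z$ and $W$ are hypersurfaces. By Lemma \ref{LEM:linear}, $Z$ is not linear, and in particular $N\geq3$.
\smallskip

{\bf Claim:} For general $(z,p)\in\Gamma$, no point $z+up$ with $u\neq0$ lies on $Z$.

Otherwise there is a prime divisor $D\subset\Gamma^\circ$, dominating $Z$ and different from the zero section, with $\Sigma(D)\subseteq Z$. Since $\Sigma$ has finite fibers, $\Sigma(D)$ is dense in $Z$. Let $(z,p)\in D$ be general. By Proposition \ref{PROP:structure}(b), the line $K_{z+p}$ equals $\ker G(M_p)$. So it is spanned by an eigenvector $a\in T$, whose eigenvalue $\omega$ satisfies $\omega^e=1$ and $\omega\neq1$. By \eqref{EQ:corankone}, $\ker(1-M_p^e)=\la a\ra$. Hence no other eigenvalue of $M_p$ is an $e$-th root of unity. Let $r$ be the algebraic multiplicity of $\omega$.

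Let $\zeta$ be an $e$-th root of unity with $\zeta\omega\neq1$, and let $\zeta D$ be the image of $D$ under multiplication by $\zeta$ in the fibers. By Proposition \ref{PROP:structure}, $\Sigma$ is \'etale at $(z,\zeta p)$ and $K_{z+\zeta p}=\la a\ra$. The fiber $K_z$ is transversal to $\zeta D$ at this general point. Computing along the fiber with \eqref{EQ:det}, we see that $h\circ\Sigma$ vanishes to order $r$ along $\zeta D$. Thus $\mult_{z+\zeta p}h=r$. Taking $\zeta=1$ and using Proposition \ref{PROP:structure}(e), we find $r=\delta$.

By Proposition \ref{PROP:point}, all the pairs $(z+\zeta p,a)$ are therefore split, and so $z+\zeta p\in K_a$. There are $e-1\geq2$ admissible values of $\zeta$, whence $\dim K_a\geq2$. But $z+p$ is general in $Z$, so $a$ can be taken general in $W$, where $\dim K_a=1$. This proves the claim.
\smallskip

For general $(z,p)\in\Gamma$, the line joining $[z]$ and $[p]$ thus meets $\bP(Z)$ only at $[z]$ and possibly at $[p]$. It is transversal at $[z]$. The point $[p]$ lies on $\bP(Z)$ only if $W=Z$, and then the line is transversal there too, by symmetry. Since $Z$ is not linear, $Z=W$ is a quadric.

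Let $Q\colon V\to V^*$ be its matrix. Proposition \ref{PROP:structure}(a), applied to $\Gamma$ and to its transpose, gives
$$[\varphi(p)]=[Qz],\qquad[\varphi(z)]=[Qp].$$
Hence $Q(Z)$ has dimension $N-1$, which forces $Q$ to be invertible. The morphism $Q^{-1}\circ\varphi$ then restricts to an involution of $\bP(Z)$. This is impossible, because $\dim\bP(Z)\geq1$ and this morphism multiplies the hyperplane class by $e>1$.
\end{proof}

\begin{theorem}[Theorem A]\label{THM:A}
Let $n\geq2$, and let $Z\subset\bP^n$ be irreducible of codimension $l\geq1$. Then $\mult_Z\cH_f\leq\delta l$. Equality holds for some $Z$ with $(d,l)\neq(3,1)$ if and only if $f$ is of TS type.
\end{theorem}

\begin{proof}
Remark \ref{REM:equality} gives the inequality, and shows that equality produces a split family of corank $l$. If $(d,l)\neq(3,1)$, then $f$ is of TS type by Propositions \ref{PROP:corank} and \ref{PROP:none}. Conversely, let $f=f_1(x)+f_2(y)$. As $N\geq3$, we may assume that $y$ consists of $l\geq2$ variables. Then $h=h_{f_1}(x)h_{f_2}(y)$ has multiplicity $\delta l$ along $\{y=0\}$.
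\end{proof}

\begin{corollary}\label{COR:cubics}
For every $n\geq2$, the Hessian of a smooth cubic in $\bP^n$ is normal and irreducible if and only if the cubic is not of TS type.
\end{corollary}

\begin{proof}
If $f$ is not of TS type, then $\cH_f$ has multiplicity at most $1$ along every subvariety of $\bP^n$ of codimension at most $2$. So it is normal by Serre's criterion and, being connected, it is irreducible. If $f$ is of TS type, then $\cH_f$ is reducible.
\end{proof}

\begin{theorem}[Theorem B]\label{THM:B}
Let $V=V_1\oplus V_2$ with $V_1,V_2\neq0$, and let $x,y$ be coordinates on the two summands. Then $h=a(x)b(y)$ for some $a,b$ if and only if $f=f_1(x)+f_2(y)$ for some $f_1,f_2$.
\end{theorem}

\begin{proof}
One implication is clear. Suppose $h=a(x)b(y)$. Remark \ref{REM:equality} gives $\deg b=\mult_{V_1}h\leq\delta\dim V_2$ and, likewise, $\deg a\leq\delta\dim V_1$. Both are equalities, because $\deg h=\delta N$. Hence $V_1$ is the base of a split family. The complement provided by Lemma \ref{LEM:linear} is the graph of a linear map $\Lambda\colon V_2\to V_1$. So
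$$f=f_1(x-\Lambda y)+f_2(y),\qquad h=h_{f_1}(x-\Lambda y)\,h_{f_2}(y),$$
with $f_1$ and $f_2$ smooth. Since $\deg b=\deg h_{f_2}$, the polynomial $h_{f_1}(x-\Lambda y)$ does not depend on $y$. Thus $h_{f_1}$ has multiplicity $\delta\dim V_1$ at every point $\Lambda y$. By Proposition \ref{PROP:point}, the matrix $H_{f_1}$ vanishes there, and so $\Lambda y=0$.
\end{proof}

For instance, the only smooth forms whose hessian is a monomial are the Fermat forms $\sum c_ix_i^d$.

\begin{remark}\label{REM:examples}
Smoothness is needed in Theorem \ref{THM:B}: the cubic $x_1x_2x_3$ is not of TS type, and its hessian is $2x_1x_2x_3$.

The symmetry of the Hessian matrix is needed in Theorem \ref{THM:A}. The quintics
$$x^5+\tfrac52x^3z^2+\tfrac{15}8xz^4,\qquad(x^2+z^2)(y^3+z^3),\qquad y^5+\tfrac53y^2z^3$$
have no common zero in $\bP^2$. Modulo $z^6$ they equal $A^5$, $A^2B^3$ and $B^5$, where $A=(x^2+z^2)^{1/2}$ and $B=(y^3+z^3)^{1/3}$ are expanded in powers of $z$. So their Jacobian determinant is divisible by $z^5$, whereas for the polar map of a smooth sextic the bound is $4$. A related failure, for log canonical thresholds of ramification divisors, appears in \cite{LM}.
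\end{remark}

\section{Stability of the Hessian hypersurface}\label{SEC:4}

We return to the notation of Section \ref{SEC:1}. The first lemma does not involve smoothness, and it is used again in Section \ref{SEC:5}.

\begin{lemma}\label{LEM:degree}
Let $F\in\bF[X]$ have degree at most $d$ and finite exponents, with $s_1=\dots=s_c>s_{c+1}$ for some $c<N$. Let $\bar h\in\bK[X]$ be the reduction of $t^{-\sum s_i}\det H_F$. Then $\bar h(X+\sum_{i\leq c}u_i\bar p_i)$ has degree at most $c\delta$ in $u_1,\dots,u_c$.
\end{lemma}

\begin{proof}
Put $s=s_1$ and $p=\sum_{i\leq c}u_ip_i$. By Lemma \ref{LEM:GN},
$$\nabla F(X+p)=\nabla F(X)+t^s\psi,$$
where $\psi\in\cO[u]^N$ has degree at most $e$ in $u$. Apply to this identity the derivations $\partial/\partial u_i$ for $i\leq c$, and $\partial_{p_j}=\sum_k(p_j)_k\partial_k$ for $j>c$. We get
$$H_F(X+p)\,p_i=t^s\frac{\partial\psi}{\partial u_i},\qquad H_F(X+p)\,(p_j+\partial_{p_j}p)=t^{s_j}\big(r_j+t^{s-s_j}\partial_{p_j}\psi\big).$$
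Take determinants, divide by $t^{\sum s_i}$ and reduce. The result is
$$\bar h(X+\bar p)\,\Delta(u)=\det\Big(\frac{\partial\bar\psi}{\partial u_1},\dots,\frac{\partial\bar\psi}{\partial u_c},\bar r_{c+1},\dots,\bar r_N\Big),$$
where $\Delta\in\bK(X)[u]$ and $\Delta(0)=\det(\bar p_1,\dots,\bar p_N)\neq0$. The right side has degree at most $c\delta$ in $u$.
\end{proof}

Now fix $z\in V$ and rational weights $w_1\geq\dots\geq w_N>0$, and let $F=f(z+t^wX)$. Its exponents are finite, since $h\neq0$. For $s\in\mathbb Q$, the module
$$E(s)=\{p\in\cO^N\mid H_Fp\in t^s\cO^N\}$$
has basis $t^{\max(0,s-s_i)}p_i$. We set
$$m(s)=\min_{p\in E(s)}v(t^wp),\qquad m_i=m(s_i),\qquad\gamma=\sum_{i=1}^N(w_i-m_i).$$
The module $E(s_i)$ contains $p_1,\dots,p_i$, whose reductions are independent. So one of these vectors has a unit entry of index at least $i$. It follows that
$$w_N\leq m_i\leq w_i,\qquad\gamma\geq0.$$

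\begin{lemma}\label{LEM:exponents}
For every $i$ one has $s_i\leq d\,m_i+\gamma$.
\end{lemma}

\begin{proof}
Let $\kappa(s)=\min_{p\in E(s)}v(t^{-w}H_Fp)$. It suffices to prove that
$$s-m(s)-\gamma\leq\kappa(s)\leq e\,m(s)\qquad\text{for all }s.$$

For the first inequality, let $p\in E(s)$ and $\eta=H_Fp$. By the symmetry of $H_F$, the quantity
$$\la t^{-w}\eta,t^wp_i\ra=\la\eta,p_i\ra=\la H_Fp_i,p\ra$$
has valuation at least $\max(s,s_i)$. The vectors $t^wp_i$ have valuation at least $m_i$, and their determinant has valuation $\sum w_i$. Cramer's rule gives
$$v(t^{-w}\eta)\geq\min_i\big(\max(s,s_i)-m_i\big)-\gamma.$$
Finally, $t^{\max(0,s_i-s)}E(s)\subseteq E(s_i)$, so that $\max(s,s_i)-m_i\geq s-m(s)$.

For the second inequality, let $p\in E(s)$. Extend $v$ to the Gauss valuation of $L(u)$, where $u$ is one indeterminate, and let $\cO'$ be its valuation ring. The substitution $X\mapsto X+up$ cannot lower the valuation of an element of $\bF[X]$. It cannot raise it either, as the coefficient of $u^0$ shows. So it defines an $\bF$-embedding $\iota\colon L\to L(u)$ preserving $v$.

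Applying $\iota$ to \eqref{EQ:smith} gives a Smith form of $H_F(X+up)$ over $\cO'$. Hence the module
$$\{p'\in(\cO')^N\mid H_F(X+up)\,p'\in t^s(\cO')^N\}$$
is generated by $\iota(E(s))$. It contains $p$ by Lemma \ref{LEM:GN}, because
$$H_F(X+up)\,p=\sum_{j=1}^e\frac{u^{j-1}\eta_j}{(j-1)!}.$$
Therefore $t^{-w}H_F(X+up)\,p$ has valuation at least $\kappa(s)$. By \eqref{EQ:box}, its coefficient of $u^\delta$ is $e\varphi(t^wp)$. Now \eqref{EQ:smooth} gives $e\,v(t^wp)\geq\kappa(s)$.
\end{proof}

\begin{proposition}\label{PROP:weighted}
Let $1\leq l\leq\min(N,d)$. Assume that $w_i=w_N$ for $i>l$, and that $H(z)$ is non-degenerate on the span of the last $N-l$ coordinate vectors. (For $l=N$ these conditions are empty.) Then
$$\ord_{z,w}h\leq\delta(w_1+\dots+w_l).$$
If $l<d$ and equality holds, then it also holds for the weights $w(b)=(\min(w_i,b))_i$, for every rational $b\geq w_l$.
\end{proposition}

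\begin{proof}
All the entries of $H_F$ have valuation at least $2w_N$, and its last principal minor of order $N-l$ has valuation $2(N-l)w_N$. So $s_i=2w_N$ for $i>l$. Also $m_i=w_i$ for $i>l$. Summing the inequalities of Lemma \ref{LEM:exponents} over $i\leq l$, we get
$$\ord_{z,w}h+2\sum_{i\leq l}w_i=\sum_{i\leq l}s_i\leq d\sum_{i\leq l}w_i-(d-l)\gamma.$$
This proves the bound.

Suppose that $l<d$ and that equality holds. Then $\gamma=0$, so $m_i=w_i$ and $s_i=dw_i$ for $i\leq l$. We may assume $w_1>w_l$. Define $c<l$ by $w_1=\dots=w_c>w_{c+1}$, so that $s_1=\dots=s_c>s_{c+1}$. For $i\leq c$ we have $v(t^wp_i)\geq m_i=w_1$. Hence $\bar p_1,\dots,\bar p_c$ span the same space as the first $c$ coordinate vectors.

Here $\bar h$ is the part of least weight in the Taylor expansion of $h$ at $z$. By Lemma \ref{LEM:degree}, it has degree at most $c\delta$ in $X_1,\dots,X_c$. So lowering $w_1,\dots,w_c$ by a small $\varepsilon>0$ lowers $\ord_{z,w}h$ by at most $c\delta\varepsilon$. In view of the bound already proved, equality persists.

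For the weights $w(b)$, both sides of the bound are continuous and piecewise linear in $b$, with rational coefficients. Thus there is a least $b_0\geq w_l$ such that equality holds on $[b_0,w_1]$, and $b_0$ is rational. The previous argument, applied to $w(b_0)$, shows that $b_0=w_l$.
\end{proof}

\begin{theorem}[Theorem C]\label{THM:C}
If $d\geq n+1$, then $h$ is semistable for the action of $\mathrm{SL}(V)$. If $d\geq n+2$, then $h$ is stable if and only if $f$ is not of TS type.
\end{theorem}

\begin{proof}
We use the Hilbert-Mumford criterion \cite[Theorem 2.1]{MFK}. It says that a form $h$ of degree $\delta N$ is semistable if and only if $\ord_{0,w}h\leq\delta\sum w_i$ in every system of coordinates and for every non-constant $w$, and stable if and only if these inequalities are all strict. Adding a constant to the weights does not affect them, so we may take $w_1\geq\dots\geq w_N>0$. Semistability is then Proposition \ref{PROP:weighted} with $z=0$ and $l=N$.

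Suppose that $d>N$ and that equality holds for a non-constant $w$. Let $b$ be the second smallest of the distinct values of the $w_i$. Equality holds for $w(b)$, which takes only two values, the larger one with some multiplicity $c<N$. This means that $h$ has multiplicity $\delta c$ along $\{x_1=\dots=x_c=0\}$. By Remark \ref{REM:equality} and Lemma \ref{LEM:linear}, $f$ is of TS type. Conversely, $h_{f_1}(x)h_{f_2}(y)$ is fixed by a one-dimensional torus of $\mathrm{SL}(V)$, so it is not stable.
\end{proof}

In particular, for $d\geq n+1$ the Hessian map induces a morphism from the moduli space of smooth hypersurfaces to the GIT quotient of the space of hypersurfaces of degree $(n+1)(d-2)$. For $d\geq n+2$, the group of projectivities preserving the divisor $\cH_f$ is finite exactly when $f$ is not of TS type.

\section{Fibers of the Hessian map: curves and surfaces}\label{SEC:5}

\begin{theorem}[Theorem D]\label{THM:D}
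Let $1\leq n\leq3$ and $d\geq4$. The set of forms $g$ of degree $d$, smooth or not, such that $h_g=h_f$ is finite if and only if $f$ is not of TS type.
\end{theorem}

\begin{proof}
If $f=f_1+f_2$ is of TS type, infinitely many forms $af_1+bf_2$ have hessian $h$. Assume now that $f$ is not of TS type. By Theorem \ref{THM:A} (or, for $n=1$, by Remark \ref{REM:equality} and Lemma \ref{LEM:linear}),
\begin{equation}\label{EQ:strict}
\mult_Y\cH_f<\delta\codim Y\qquad\text{for every irreducible }Y\subsetneq\bP^n.
\end{equation}
Suppose that the affine variety $\{g\mid h_g=h\}$ is infinite. A branch at infinity of a curve in it gives a form $F\in\bF[X]$ with $\det H_F=h$ and $v(F)<0$. Its exponents satisfy $\sum s_i=0$ and $s_N<0$. So $s_1=\dots=s_c>s_{c+1}$ for some $c<N$. Since $F$ is homogeneous, the $p_i$ can be chosen homogeneous of degree $0$.

For general $[x]\in\bP^n$, let $E_x=\la\bar p_1(x),\dots,\bar p_c(x)\ra$. By Lemma \ref{LEM:degree}, $h$ has degree at most $c\delta$ on $x+E_x$. In particular $x\notin E_x$, because $h(x)\neq0$. Put $P_x=\bP(\la x\ra+E_x)\simeq\bP^c$. We obtain
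\begin{equation}\label{EQ:contact}
h|_{P_x}\neq0\ \text{ vanishes to order at least }(N-c)\delta\text{ along }\bP(E_x).
\end{equation}
Let $Y\subseteq\cH_f$ be the closure of the union of the $\bP(E_x)$. It is irreducible. As $n\leq3$, one of the following cases occurs.
\smallskip

{\bf Case (I): $Y=\bP(E_x)$ for general $x$.}
Then $P_x$ is a general $c$-plane containing $Y$, and $\codim Y=N-c$. So \eqref{EQ:contact} contradicts \eqref{EQ:strict}.
\smallskip

{\bf Case (II): $n=3$, $c=2$ and $Y$ is a surface.}
At a general point of $Y$, any plane other than $Y$ cuts on $Y$ a curve of multiplicity at most $2$. Indeed, the second fundamental form is non-zero there unless $Y$ is a plane. So \eqref{EQ:contact} gives $\mult_Y\cH_f\geq\delta$, against \eqref{EQ:strict}.
\smallskip

{\bf Case (III): $c=1$ and $Y$ is a hypersurface.}
Write $y(x)=\bP(E_x)$. In a general affine chart, let $Q$ be a reduced equation of $Y$, and put $\Psi(x,\varepsilon)=y(x)+\varepsilon(x-y(x))$. If $\varepsilon^k$ divides $Q\circ\Psi$, then it divides $dQ(\Psi)\cdot D_x\Psi$. Since $dQ(y(x))\neq0$, it also divides $\det D_x\Psi$. This is a polynomial of degree at most $n$ in $\varepsilon$, with value $1$ at $\varepsilon=1$. So the line $P_x$ meets $Y$ at $y(x)$ with multiplicity at most $n$. Again \eqref{EQ:contact} gives $\mult_Y\cH_f\geq\delta$, against \eqref{EQ:strict}.
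\smallskip

{\bf Case (IV): $n=3$, $c=1$ and $Y$ is a curve.}
Let $y\in Y$ be general. The tangent cone of $\cH_f$ at $y$ is a union of planes containing the tangent line of $Y$. The fiber of $[x]\mapsto\bP(E_x)$ over $y$ is a surface, and it lies in this cone, by \eqref{EQ:contact} and because $\mult_y\cH_f<3\delta$. So each component of the fiber is dense in a plane $\Pi$, and $\mult_y(h|_\Pi)\geq3\delta$. The union of these planes is dense in $\bP^3$. Hence there is a one-parameter family $(y(\tau),\Pi_\tau)$ of such pairs in which both members move. We take $\tau$ to be a formal parameter at a general point of this family.

Choose affine coordinates centered at $y(0)$ such that $\Pi_0=\{x_1=0\}$ and the $x_3$-axis is tangent to $Y$. Then $\Pi_\tau$ has equation
$$x_1=\alpha(\tau)+\beta_2(\tau)x_2+\beta_3(\tau)x_3,$$
with coefficients vanishing at $\tau=0$. Differentiating the condition $y(\tau)\in\Pi_\tau$ gives $\alpha'(0)=0$. As the plane moves, $(\beta_2'(0),\beta_3'(0))\neq0$.

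Let $\xi\in\bK^3$ be general, and put $x(t)=(t^2\xi_1,t\xi_2,t\xi_3)$. After division by $t^2$, the condition $x(t)\in\Pi_{t\theta}$ reads
$$\xi_1=\tfrac12\alpha''(0)\theta^2+\big(\beta_2'(0)\xi_2+\beta_3'(0)\xi_3\big)\theta+O(t).$$
For $t=0$ this equation has a simple root, so it has a solution $\theta\in\bK[[t]]$. The points $x(t)$ and $y(t\theta)$ lie on $\Pi_{t\theta}$ and agree modulo $t$. Hence $t^{3\delta}$ divides $h(x(t))$. In homogeneous coordinates, this says that
$$\ord_{z,w}h\geq3\delta,\qquad z=(0,0,0,1),\quad w=(2,1,1,1).$$

By Lemma \ref{LEM:transv}, the non-zero space $K_z$ meets trivially the tangent plane of the cone over $Y$, which is spanned by the last two coordinate vectors. If $\dim K_z=2$, then $H(z)$ is non-degenerate on this plane. Proposition \ref{PROP:weighted}, with $l=2$ and $b=1$, gives $\mult_zh=2\delta$. This contradicts \eqref{EQ:strict}.

If $\dim K_z=1$, the Smith form of $H(z+t^wX)$ has only one non-unit diagonal entry. So there is $q\in\cO^4$ with $v(q)=0$ and $v(H(z+t^wX)q)\geq3\delta$. Apply Lemma \ref{LEM:GN} to the polynomial $f(z+t^wX)$ and to $p=t^2t^{-w}q\in\cO^4$. By \eqref{EQ:box} we can take $s=3\delta+3$, and we obtain
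$$3\delta+3\leq v\big(t^w\varphi(t^2q)\big)\leq2+2e=2\delta+4.$$
This is false, since $\delta\geq2$.
\end{proof}

\begin{corollary}
Up to projective equivalence, only finitely many smooth plane curves, or smooth surfaces in $\bP^3$, of degree $d\geq4$ have a given Hessian.
\end{corollary}

\begin{proof}
Write $f=f_1+\dots+f_k$ in disjoint sets of variables, with no $f_i$ of TS type. By Theorem \ref{THM:B}, a smooth form with the same Hessian is a sum $g_1+\dots+g_k$ in the same sets of variables, with $h_{g_i}$ proportional to $h_{f_i}$. There are finitely many possibilities for each $[g_i]$. This is trivial in one variable, and follows from Theorem \ref{THM:D} otherwise. Rescaling the summands does not change the projective equivalence class.
\end{proof}

\end{document}
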